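# Dominant Reaction Pathways on Exponentially Long Time Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistically significant reaction pathways of overdamped Langevin dynamics, in any number of dimensions, when the duration $t$ is exponentially long in the inverse temperature $1/\theta$. We prove that they minimize the Hamilton–Jacobi action of a *flooded* landscape, in which each well is filled to depth $\theta\ln t$ or until it overflows. This action gives the transition probability, and the probability of visiting any finite list of configurations on the way, up to a power of $\theta$. It follows from the usual actions between critical points by a finite shortest-path search. Two examples show that the unflooded action and the Kramers network of neighboring wells can both be wrong by exponentially large factors.

## I. Introduction

A thermally activated reaction in a rugged landscape involves many time scales. At temperature $\theta=k_BT$, a well of depth $h$ holds the system for a time of order $e^{h/\theta}$. Direct simulation is therefore soon out of reach, and one would like to obtain the pathways from a variational principle.

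The Dominant Reaction Pathways (DRP) approach of Autieri, Faccioli, Sega, Pederiva and Orland [1,2] proposes such a principle. To leading order in $\theta$, its Hamilton–Jacobi action gives a curve $\gamma$ from $x$ to $y$ the weight

$$\exp\Big\{-\frac1{2\theta}\Big[U(y)-U(x)+\int_\gamma|\nabla U|\,dl\Big]\Big\},\tag{1}$$

where $U$ is the potential. This weight is multiplied by a fluctuation determinant [1,3] and by one factor $t$ for the free crossing time. When $t$ is exponentially large, however, waiting in intermediate wells and attempting a barrier repeatedly change the exponent itself.

Existing results on pathways mostly concern shorter durations. The path large deviation principle and the geometric action [4,5] take $\theta\to0$ before $t\to\infty$. Pinski, Stuart and Theil [6] and Lu, Stuart and Weber [7] analyze $t=1/\theta$. Fitzgerald et al. [8] show that the preferred channel can change at durations of order one. Repeated crossings were summed for a one-dimensional double well in [9].

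Exponentially long times are the subject of metastability theory. The cycle and graph methods [4,10] give exit exponents by combinatorial optimization, up to factors $e^{o(1/\theta)}$. Hwang and Sheu [11] study the transition density near the equilibration time. Sharp mean transition times are known [12], as are Markov chain limits on every metastable scale [13] and expansions of the rate functional of occupation measures [14]. The Markov chain limits have additive errors, so they do not describe a reaction conditioned on an exponentially unlikely outcome.

In this work we prove that, for a reaction ending in a global minimum $y$,

$$P(y,t|x)=\theta^{O(1)}\exp\Big\{-\frac1{2\theta}\Big[U_h(y)-U_h(x)+\inf_\gamma\int_\gamma|\nabla U_h|\,dl\Big]\Big\},\qquad h=\theta\ln t.\tag{2}$$

Here $U_h$ is the potential flooded to depth $h$. The estimate is uniform from polynomially long durations to beyond equilibration. We also treat arbitrary end points and prescribed intermediate configurations, which locates the conditioned trajectories. The minimizing curve need not be unique or nondegenerate, and barrier heights may coincide. To our knowledge, neither this variational principle nor two-sided bounds of this precision on these time scales were known.

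Several ingredients are borrowed. The map $U\mapsto U_h$ is the $h$-minima transform of mathematical morphology [15], and filling wells is a familiar way to bias simulations [16]. Here it emerges from the unbiased dynamics. The proofs adapt the path argument of Holley, Kusuoka and Stroock [17], the exponential weights of Agmon, Helffer and Sjöstrand [18] and of Davies [19], and Moser's logarithmic estimate [20]. The short-time lower bound is of the type found by Li and Yau [21].

Section II fixes the setting, and Section III introduces the flooded landscape. The main theorem is stated in Section IV and proved in Sections V and VI. Section VII deals with computing the action and with observables. Section VIII contains the examples, and Section IX concludes. Three technical lemmas are proved in the appendices.

## II. Path Integral Formulation of the Conditioned Dynamics

Let $\Omega$ be $\mathbb R^N$ or a flat $N$-dimensional torus. With time rescaled as in [1], the Langevin equation is

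$$dX_s=-\nabla U(X_s)\,ds+\sqrt{2\theta}\,dW_s .$$

We assume that $U\in C^3$ has bounded second and third derivatives and only nondegenerate critical points. On $\mathbb R^N$ we also assume that $U\to\infty$ and $\liminf|\nabla U|>0$ at infinity. The set $\mathcal C$ of critical points then has a finite number $n$ of elements.

The generator $\mathcal G=\theta\nabla^2-\nabla U\cdot\nabla$ is self-adjoint in $L^2(\mu)$, where $d\mu=e^{-U/\theta}dz$. Norms and scalar products refer to this space. We write

$$\mathcal E(f,g)=\theta\int\nabla f\cdot\nabla g\,d\mu,\qquad Q_\lambda(f,g)=\mathcal E(f,g)+\lambda\langle f,g\rangle,\qquad Q=Q_{1/t},$$

and omit a repeated argument. The transition density is $P(y,t|x)=K_t(x,y)e^{-U(y)/\theta}$. The symmetric kernel $K_t$ is given by the Feynman–Kac integral

$$K_t(x,y)=e^{\frac{U(x)+U(y)}{2\theta}}\int_x^y\mathcal DX\,e^{-\int_0^t\left(\frac{|\dot X|^2}{4\theta}+V_{\rm eff}(X)\right)ds},\qquad V_{\rm eff}=\frac{|\nabla U|^2}{4\theta}-\frac{\nabla^2U}2.\tag{3}$$

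Let $\mathbf K$ be the corresponding measure on paths, of total mass $K_t(x,y)$. After normalization it is the law of the *bridge*, the dynamics conditioned on $X_0=x$ and $X_t=y$.

Let $T$ be a stopping time of the path and $T'$ a stopping time of the reversed path. For $s+s'<t$,

$$\mathbf K(T\le s,\,T'\le s')=\mathbb E\big[K_{t-T-T'}(X_T,X'_{T'});\ T\le s,\ T'\le s'\big],\tag{4}$$

where $X$ and $X'$ are independent Langevin trajectories started at $x$ and $y$. Indeed, the symmetry of $K$ gives this identity with $K_{t-s-s'}(X_s,X'_{s'})$ inside the expectation. The strong Markov property and the Chapman–Kolmogorov equation then give (4).

Throughout, we fix an arbitrary $H<\infty$ and a compact set $\Omega_0$, and we put

$$h=\theta\ln t\in[0,H],\qquad\delta=\theta\ln(1/\theta).$$

The closed ball of radius $\theta$ about $z$ is $B_z$. All estimates hold for sufficiently small $\theta$. Constants $C$ may depend on $U$, $H$, $\Omega_0$ and the number of prescribed intermediate points, but not on $\theta$, $t$ or the points themselves. We write $A\lesssim B$ for $A\le\theta^{-C}B$, and $A\approx B$ if also $B\lesssim A$. Errors $O(\delta)$ in an energy are thus invisible to $\approx$. In proofs we enlarge $\Omega_0$ by a fixed amount when needed.

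## III. The Flooded Landscape

For $\ell\ge U(x)$, let $Y_\ell(x)$ be the connected component of $\{U\le\ell\}$ that contains $x$. The flooded potential is

$$U_h(x)=\inf\Big\{\ell\ge U(x):\ \min_{Y_\ell(x)}U\le\ell-h\Big\}.\tag{5}$$

The condition in (5) is monotone in $\ell$. It follows that $U_0=U$ and that $0\le U_{h'}-U_h\le h'-h$ for $h'\ge h$.

Suppose that $U(x)<\ell=U_h(x)$. We call the component $S$ of $\{U<\ell\}$ containing $x$ a *lake* of level $\ell$. For $z\in S$, the sets $Y_{\ell'}(z)$ and $Y_{\ell'}(x)$ coincide from some level below $\ell$ onward. For $z\in\partial S$ they coincide from $\ell=U(z)$ onward. Hence

$$U_h=\ell\quad\text{and}\quad\ell-h\le U\le\ell\qquad\text{on }\bar S.\tag{6}$$

Distinct lakes are disjoint, and each contains a local minimum. There are therefore at most $n$ lakes, and they lie in a fixed compact set. Outside them $U_h=U$. Points outside all closed lakes are called *dry*.

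The *depth* $h_m$ of a local minimum $m$ is the barrier separating it from strictly lower energies:

$$h_m=\sup\{\ell-U(m):\ U\ge U(m)\text{ on }Y_\ell(m)\}.$$

Global minima have infinite depth. Directly from (5),

$$U(m)+\min(h,h_m)\le U_h(m)\le U(m)+h.\tag{7}$$

The *dry length* of a Lipschitz curve is the integral of $|\nabla U|\,dl$ over its dry part. This is the meaning of the integral in (2). Let $d_h(x,y)$ be the infimum of the dry lengths of curves from $x$ to $y$, and set

$$V_h(x,y)=\tfrac12\big[d_h(x,y)+U_h(y)-U_h(x)\big].$$

Every closed lake has $d_h$-diameter zero, and

$$|U_h(x)-U_h(y)|\le d_h(x,y)\le d_0(x,y).$$

In particular $0\le V_h\le d_h$. All these functions are Lipschitz on compact sets, uniformly in $h$.

We shall often *cut* a curve at finitely many closed sets. This means following it until it first meets one of the sets, jumping to its last visit to that set, and repeating with the remaining sets. There is at most one jump per set. The surviving arcs meet the sets only at their end points.

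## IV. Significant Reaction Pathways at a Given Duration

An *itinerary* is a list $\mathbf z=(x,z_1,\dots,z_J,y)$ with $J\ge0$. Let $A_{\mathbf z}$ be the event that the path visits $B_{z_1},\dots,B_{z_J}$ in this order. The probability density for doing so and being at $y$ at time $t$ is

$$P_t(\mathbf z)=\mathbf K(A_{\mathbf z})\,e^{-U(y)/\theta}.$$

For $J=0$ it equals $P(y,t|x)$.

The path must also spend the time $t$ somewhere, which requires a sufficiently deep well. Given $p$, we therefore consider curves that pass through the points of $\mathbf z$ in order and that pass, at any stage, through a minimum of depth $h_m\ge h\pm p\delta$. Let $L^\pm(\mathbf z)$ be the infimum of their dry lengths.

**Theorem 1.** *There is $p\ge4$, depending only on $U$ and $H$, such that for $\theta^{-p}<t\le e^{H/\theta}$ and all itineraries in $\Omega_0$,*

$$e^{-L^+(\mathbf z)/2\theta}\ \lesssim\ t\,e^{\frac{2U(y)-U_h(x)-U_h(y)}{2\theta}}\,P_t(\mathbf z)\ \lesssim\ e^{-L^-(\mathbf z)/2\theta}.\tag{8}$$

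We have $L^+=L^-=:L$ for all itineraries from $x$ to $y$ in either of two cases:

1. One of the end points is a minimum of depth at least $h+p\delta$.
2. No depth $h_m$ lies within $p\delta$ of $h$.

If $y$ is a global minimum, as in the folding problem of [1], the first case holds at every duration. Then $U_h(y)=U(y)+h$, and (8) with $J=0$ is exactly (2).

The second case excludes only durations within a factor $\theta^{\pm p}$ of one of the lifetimes $e^{h_m/\theta}$. Some exception of this kind is unavoidable. In an asymmetric double well, the probability of remaining in the upper well changes its exponential order across such a window.

**Corollary 1.** *In either case, let $I(z)=\frac12[L(x,z,y)-L(x,y)]$. For $z\in\Omega_0$, the bridge visits $B_z$ with probability $\approx e^{-I(z)/\theta}$. With probability at least $1-\theta$, its whole trajectory lies in $\{I\le C\delta\}$.*

*Proof.* The first claim is the ratio of (8) for $J=1$ and $J=0$. The function $I$ is continuous and vanishes at $x$. The set $\{I\le1\}$ is uniformly bounded, because $L(x,z,y)\ge U(z)-U_h(x)$. A trajectory leaving $\{I\le C\delta\}$ meets $\{I=C\delta\}$, which is covered by $O(\theta^{-N})$ balls $B_z$ centered on it. For large $C$, a union bound gives the second claim. ∎

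The dominant pathways are thus the curves of least dry length admitted in the definition of $L$, together with the lakes they meet.

## V. Probability of Reaching a Configuration

We first study the unconditioned dynamics. The following lemmas are proved in Appendices B, C and D. In them, $f$ is any function in the domain of $\mathcal E$, and $\bar f(z)$ is its Lebesgue average over $B_z$.

**Lemma 1.** *Let $a,b\in\Omega_0$.*

*(i) If $\psi$ is Lipschitz and $|\nabla\psi|\le|\nabla U|/2$, then $\|e^{\psi/\theta}K_\theta(a,\cdot)\|\lesssim e^{[\psi(a)+U(a)/2]/\theta}$.*

*(ii) There is $0<r\le C\ln(1/\theta)$ such that $P(b',r|a')\gtrsim e^{-V_0(a,b)/\theta}$ for all $a'\in B_a$ and $b'\in B_b$.*

**Lemma 2.** *(i) Let $Y\subset\Omega_0$ be connected, with $2\theta$-neighborhood $Y^+$. Then $\operatorname{osc}_Y\bar f\lesssim(\int_{Y^+}|\nabla f|^2dz)^{1/2}$. Here $f$ need only be locally in $H^1$.*

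*(ii) $\int_{\Omega_0}f^2e^{-U_h/\theta}dz\lesssim Q(f)$.*

*(iii) If $0<g\le H$ and $f$ vanishes on every $B_m$ with $h_m\ge g$, then $\|f\|^2\lesssim e^{g/\theta}\mathcal E(f)$. The constant depends only on $U$ and $H$.*

**Lemma 3.** *For each $a\in\Omega_0$ there is a bounded Lipschitz function $\psi$ such that $\psi=0$ on $B_a$, $|\nabla\psi|\le|\nabla U|/2$, $\psi\ge\frac12d_h(a,\cdot)-C\delta$ on $\Omega_0$, and*

$$Q(e^{\psi/\theta}f,\,e^{-\psi/\theta}f)\ge\theta\,Q(f).\tag{9}$$

We also need a test function. Let $S_y$ be the lake containing $y$, or $\{y\}$ if there is none, and put

$$\eta_y=\min\{1,\,(2-\operatorname{dist}(\cdot,S_y)/\theta)_+\}.$$

This function equals $1$ on $S_y\cup B_y$. By (6), $U\ge U_h(y)-C\theta$ where $\nabla\eta_y\ne0$, and $U\ge U_h(y)-h-C\theta$ where $\eta_y\neq0$. Therefore

$$\mathcal E(\eta_y)\lesssim e^{-U_h(y)/\theta},\qquad\|\eta_y\|^2\lesssim e^{[h-U_h(y)]/\theta}.\tag{10}$$

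**Theorem 2.** *Let $T_y$ be the first hitting time of $B_y$. For $\theta^{-4}\le t\le e^{H/\theta}$, $\theta^2t\le s\le t$ and $x,y\in\Omega_0$,*

$$\mathbb P_x(T_y\le s)\approx e^{-V_h(x,y)/\theta}.$$

*Proof.* For $\lambda>0$ let $u(z)=\mathbb E_ze^{-\lambda T_y}$. We use the standard properties of this equilibrium potential [22]:

- It is positive and continuous, equals $1$ on $B_y$, and solves $\mathcal Gu=\lambda u$ elsewhere.
- It minimizes $Q_\lambda$ among functions equal to $1$ on $B_y$.
- $Q_\lambda(u,f)=0$ if $f=0$ on $B_y$, and $Q_\lambda(u,f)\ge0$ if $f\ge0$.
- $u\ge e^{-\lambda r}e^{r\mathcal G}u$ for all $r\ge0$.

*Upper bound.* Take $\lambda=1/t$, so that $\mathbb P_x(T_y\le s)\le e\,u(x)$. Let $\psi$ be given by Lemma 3 with $a=y$. The function $e^{2\psi/\theta}u-u$ vanishes on $B_y$, so (9) and (10) give

$$\theta\,Q(e^{\psi/\theta}u)\le Q(e^{2\psi/\theta}u,u)=Q(u)\le Q(\eta_y)\lesssim e^{-U_h(y)/\theta}.$$

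Lemma 2(ii) now yields $\int_{B_x}u^2dz\lesssim e^{-2V_h(x,y)/\theta}$.

If $|x-y|>4\theta$, then $\mathcal Gu=\lambda u$ within distance $2\theta$ of $x$. After lengths are rescaled by $\theta$, this equation is uniformly elliptic with bounded coefficients. The Harnack inequality [23] bounds $u(x)$ by a constant times its minimum on $B_x$, which proves the claim. If $|x-y|\le4\theta$, then $V_h(x,y)\le C\theta$ and the claim is trivial.

*Lower bound.* Take $\lambda=\theta^{-2}/s$. Then $\lambda\le\theta^{-4}/t\le1$ and

$$\mathbb P_x(T_y\le s)\ge u(x)-e^{-1/\theta^2}.$$

Since $V_h$ is bounded on $\Omega_0\times\Omega_0$, it suffices to bound $u(x)$ from below. Put $v=\ln u$ and $\Lambda=\theta\bar v$. The last property of $u$, Lemma 1(ii) and Jensen's inequality give

$$\inf_{B_a}u\gtrsim e^{[\Lambda(b)-V_0(a,b)]/\theta}.$$

Consequently

$$\Lambda(b)-\Lambda(a)\le V_0(a,b)+C\delta,\qquad\theta\ln u(x)\ge\Lambda(x)-C\delta.\tag{11}$$

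We next show that $\Lambda$ is nearly constant on each closed lake:

$$\operatorname{osc}_{\bar S}\Lambda\le C\delta.\tag{12}$$

Let $S$ have level $\ell$, and let $\eta$ be the test function of any of its points. The inequality $Q_\lambda(u,\eta^2/u)\ge0$ can be rewritten as

$$\theta\int|\eta\nabla v-\nabla\eta|^2d\mu\le Q_\lambda(\eta).$$

Since $\eta=1$ on $S$, (10) gives $\int_S|\nabla v|^2d\mu\lesssim e^{-\ell/\theta}$.

Let $Y$ be a component of $S\cap\{U\le\ell-q\delta\}$. Its neighborhood $Y^+$ lies in $S\cap\{U\le\ell-q\delta/2\}$, so

$$\int_{Y^+}|\nabla v|^2dz\le\theta^{q/2-C},$$

with $C$ independent of $q$. For a large fixed $q$, Lemma 2(i) gives $\operatorname{osc}_Y\Lambda\le\theta$. There are at most $n$ such components, since each contains a critical point.

Along steepest descent, $\int|\nabla U|\,dl$ equals the drop in energy. Every point of $\bar S$ is therefore within $d_0$-distance $q\delta$ of some $Y$ or of a critical point. By (11), $\bar S$ is covered by at most $2n$ sets on each of which $\Lambda$ oscillates by at most $C\delta$. As $\Lambda(\bar S)$ is an interval, (12) follows.

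Finally, cut any curve from $x$ to $y$ at the closed lakes. Along each jump, $\Lambda-U_h/2$ increases by at most $C\delta$, by (6) and (12). Along each dry arc $U_h=U$, so by (11) it increases by at most half the dry length plus $C\delta$. Hence $\Lambda(y)-\Lambda(x)\le V_h(x,y)+C\delta$. Since $\Lambda(y)=0$, the second inequality in (11) completes the proof. ∎

## VI. Statistical Weight of an Itinerary

We prove Theorem 1 by running trajectories from both end points into deep wells and joining them with (4). Two bounds on the joining kernel are needed, for $\theta t\le s\le t$:

$$K_s(a,b)\lesssim e^{[U(a)+U(b)-d_h(a,b)]/2\theta}\qquad(a,b\in\Omega_0),\tag{13}$$

$$K_s(a,b)\gtrsim e^{U(m)/\theta}\qquad(a,b\in B_m,\ h_m\ge h+p\delta).\tag{14}$$

*Proof of (13).* Take $\psi$ from Lemma 3, and let $F_r=e^{\psi/\theta}e^{r\mathcal G}f$. By (9),

$$\tfrac12\partial_r\|F_r\|^2=-\mathcal E(e^{\psi/\theta}F_r,e^{-\psi/\theta}F_r)\le\|F_r\|^2/t.$$

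Thus $\|F_r\|\le e\|F_0\|$ for $r\le t$. Since $K_s(a,b)=\langle K_\theta(b,\cdot),e^{(s-2\theta)\mathcal G}K_\theta(a,\cdot)\rangle$, we obtain

$$K_s(a,b)\le e\,\|e^{-\psi/\theta}K_\theta(b,\cdot)\|\;\|e^{\psi/\theta}K_\theta(a,\cdot)\|.$$

Lemma 1(i) gives (13). ∎

*Proof of (14).* Let $B=B_m$, and let $\Pi$ be the spectral projection of $-\mathcal G$ on $[0,1/t]$. Let $\eta$ be the test function at $m$ for the flooding depth $h+p\delta\le H+1$. By (7) and (10), $\|\eta\|^2\lesssim e^{-U(m)/\theta}$ and

$$\|(1-\Pi)\eta\|^2\le t\,\mathcal E(\eta)\le\theta^{p-C}e^{-U(m)/\theta}.$$

Here $C$ depends only on $U$ and $H$. For large $p$ the right side is at most $\mu(B)/4$. Since $\langle\mathbf 1_B,\eta\rangle=\mu(B)$, this implies $\langle\mathbf 1_B,\Pi\eta\rangle\ge\mu(B)/2$. For $0\le s'\le t$ it follows that

$$\langle\mathbf 1_B,e^{s'\mathcal G}\mathbf 1_B\rangle\ge e^{-1}\|\Pi\mathbf 1_B\|^2\ge\frac{\mu(B)^2}{4e\|\eta\|^2}\gtrsim e^{-U(m)/\theta}.$$

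Lemma 1(ii) provides $r\le C\ln(1/\theta)$ with $K_r\gtrsim e^{U(m)/\theta}$ on $B\times B$. The Chapman–Kolmogorov equation with $s'=s-2r$ gives (14). ∎

*Proof of Theorem 1.* Put $r=t/(3J+3)$. For $0\le j\le J$ and minima $m,m'$, define two stopping times. The time $T$ is when the path has first visited the balls about $z_1,\dots,z_j,m$ in order. The time $T'$ is when the reversed path has first visited those about $z_J,\dots,z_{j+1},m'$ in order.

Let $D$ be the sum of the successive $d_h$-distances along $x,z_1,\dots,z_j,m$. Let $D'$ be the same sum along $y,z_J,\dots,z_{j+1},m'$. Apply Theorem 2 to each leg, allowing time $r$ for the lower bound and time $t$ for the upper bound. The strong Markov property gives

$$\mathbb P_x(T\le t/3)\approx\mathbb P_x(T\le t)\approx e^{-[D+U_h(m)-U_h(x)]/2\theta},\tag{15}$$

and likewise for $T'$.

*Lower bound.* Choose $j$ and $m=m'$ with $h_m\ge h+p\delta$ and $D+D'=L^+(\mathbf z)$. The event $\{T\le t/3,\ T'\le t/3\}$ is contained in $A_{\mathbf z}$. By (4), (14) and (15),

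$$\mathbf K(A_{\mathbf z})\gtrsim e^{[U_h(x)+U_h(y)-L^+]/2\theta}\,e^{[U(m)-U_h(m)]/\theta}.$$

By (7), the last factor equals $1/t$.

*Upper bound.* Divide $[0,t]$ into $3J+3$ intervals of length $r$. Let $M$ be the union of the balls $B_m$ with $h_m\ge h-p\delta$. By Lemma 2(iii), the semigroup killed on $M$ decays in $L^2(\mu)$ at a rate of at least $\theta^{C-p}/t$, where $C$ depends only on $U$ and $H$.

Apply this decay on the middle half of one interval, and Lemma 1(i) with $\psi=0$ at both ends of the path. The paths avoiding $M$ during that interval have $\mathbf K$-mass at most

$$\exp\big(C'/\theta-\theta^{C-p}r/2t\big).$$

For $p\ge C+3$ this is at most $e^{C'/\theta-1/\theta^2}$, which is negligible in (8).

Consider then a path in $A_{\mathbf z}$ that meets $M$ during every interval, and choose ordered visiting times for $z_1,\dots,z_J$. Group the intervals into $J+1$ consecutive triples. Some triple $[s-r,s+2r]$ has none of these times in its interior. The path meets $M$ in both the first and the last interval of that triple. Hence $T\le s$ and $T'\le t-s-r$, for some $j$ and some $m,m'$ of depth at least $h-p\delta$.

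There are boundedly many choices of $s,j,m,m'$. By (4), (13) and (15), each contributes

$$\lesssim\ e^{[U_h(x)+U_h(y)-D-d_h(m,m')-D']/2\theta}\;e^{[U(m)-U_h(m)+U(m')-U_h(m')]/2\theta}.$$

We have $D+d_h(m,m')+D'\ge L^-(\mathbf z)$, and the last factor is $\lesssim1/t$ by (7). ∎

## VII. Determination of the Pathways and Evolution of Observables

A new minimization over curves is not needed for each duration. Let $e_h=U_h-U$ be the depth of water. It is determined by the way sublevel sets merge, which is the information recorded in a disconnectivity graph [24].

**Proposition 1.** *The distance $d_h(x,y)$ equals the shortest-path distance in the complete graph on $\mathcal C\cup\{x,y\}$ with edge lengths*

$$\big[d_0(a,b)-e_h(a)-e_h(b)\big]_+ .$$

*Proof.* If $a$ and $b$ lie in the same lake, then $d_h(a,b)=0$. Otherwise any curve between them climbs $e_h(a)$ under water at its start and descends $e_h(b)$ under water at its end. Thus each edge has length at least $d_h(a,b)$, and the graph distance is at least $d_h(x,y)$.

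Conversely, steepest descent from $a\in\bar S$ ends at a critical point $c(a)\in\bar S$ with $d_0(a,c(a))\le e_h(c(a))$. The closed sets $\{a\in\bar S:d_0(a,c)\le e_h(c)\}$, for $c\in\mathcal C\cap\bar S$, therefore cover the connected set $\bar S$. Two of them meet only if the corresponding edge has length zero. Hence all critical points in $\bar S$ are at graph distance zero from each other.

Now cut a curve from $x$ to $y$ at the closed lakes, and replace each end $a$ of a jump by $c(a)$. Each dry arc becomes an edge whose length is at most the dry length of the arc, and the jumps cost nothing. ∎

The numbers $d_0(a,b)/2\theta$ are the leading-order Hamilton–Jacobi actions of [1]. The proposition also shows that $d_h$ is Lipschitz in $h$.

**Corollary 2.** *Suppose that $t>\theta^{-p-1}$ and that no depth lies within $(p+1)\delta$ of $h$. For $\theta t\le s\le(1-\theta)t$, the density of the bridge at time $s$ and position $z\in\Omega_0$ is $\approx e^{-R(z)/\theta}$, where*

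$$R(z)=\tfrac12\big[L(x,z)+L(z,y)-L(x,y)\big]+\big[h-e_h(z)\big].$$

*Proof.* The density is $P(z,s|x)P(y,t-s|z)/P(y,t|x)$. Apply (8) to the three factors. Their flooding depths differ by at most $\delta$. This changes $U_h$ and $d_h$ by $O(\delta)$ and leaves the admissible minima unchanged. ∎

Both brackets are nonnegative. They vanish together exactly at the minima of depth greater than $h$ that lie on a dominant pathway. Suppose that $h>0$ is fixed, differs from every depth, and admits only one such minimum $m$. Corollaries 1 and 2 then give $\langle O(X_s)\rangle\to O(m)$ as $\theta\to0$, for every bounded continuous observable $O$.

## VIII. Two Illustrative Examples: Channel Switching and Bypass of an Intermediate

Consider first one torsional angle, with global minima $x$ and $y$ at energy $0$. One arc of the circle joins them over a single barrier of height $6$. The other crosses two barriers of height $5$, separated by a minimum at energy $3$.

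The weights (1) of these channels are $e^{-6/\theta}$ and $e^{-7/\theta}$, so the unflooded action selects the single barrier. For $0<h<5$, however, the dry lengths are $2(6-h)$ and $2(5-h)+2(2-h)_+$. Equation (2) gives

$$P(y,t|x)\approx\begin{cases}t\,e^{-6/\theta},&0<h\le1,\\ t^2e^{-7/\theta},&1\le h\le2,\\ t\,e^{-5/\theta},&2\le h<5.\end{cases}$$

By Corollary 1, the reaction changes channel at $t\approx e^{1/\theta}$, long before the typical reaction time $e^{5/\theta}$. For $2\le h<5$, the bridge reaches the top of the barrier selected by (1) only with probability $\approx e^{-1/\theta}$. Attaching a factor $t$ to every barrier does not repair (1), since it gives the middle line also for $h>2$.

For the second example let $N\ge2$. Take three minima $x,m,y$ whose only connecting saddles join $x$ to $m$ and $m$ to $y$. Fix $h>0$ below the barriers around $x$ and $y$, and fix a curve from $x$ to $y$ that avoids a small sublevel neighborhood of $m$.

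Now deepen the well at $m$, by composing $U$ with an increasing function inside that neighborhood. This creates no critical points and makes the barrier $b$ from $m$ toward $y$ as large as we wish. A master equation with Kramers rates between neighboring wells assigns to $y$ a probability $\lesssim t\,e^{-b/\theta}$. Theorem 1 gives $\approx e^{-V_h(x,y)/\theta}$, and $V_h(x,y)$ is bounded independently of $b$ by $\int|\nabla U|\,dl$ along the fixed curve.

The master equation therefore misses the true exponent by an arbitrarily large amount. The reason is that minimizers need not follow gradient lines between saddles, a possibility pointed out in [6].

## IX. Conclusions and Outlook

We have shown that the dominant pathways of a long reaction obey a time-independent variational principle, in which the duration enters only through the flooding depth $\theta\ln t$. The principle accounts for all waiting times and repeated crossings, and it requires no reaction coordinate. It determines transition and visiting probabilities with an error $O(\theta\ln(1/\theta))$ in the activation energy.

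The results have three limitations. The prefactor is bounded by powers of $\theta$ but is not computed. The constants depend on the dimension and on the number of critical points. The nondegeneracy assumption requires continuous symmetries to be removed beforehand. A natural next step is to find the prefactor, which would decide between channels of equal dry length.

## Appendix A: Nearly Minimal Curves

Let $\rho=\min\{1,d_h(\cdot,\mathcal C)\}$. It vanishes on the closed lakes, and $\{\rho<1\}$ is bounded uniformly in $h\le H$. For a constant $A$,

$$|\nabla\rho|\le|\nabla U|\ \text{ a.e.},\qquad\rho\le A|\nabla U|^2.\tag{A1}$$

The first bound follows from $d_h\le d_0$. For the second, note that near a critical point $c$ both $d_0(z,c)$ and $|\nabla U(z)|^2$ are comparable to $|z-c|^2$. Elsewhere $|\nabla U|$ is bounded below.

Let $w$ be a continuous weight with $0\le w\le|\nabla U|$ that vanishes on the lakes. Let $d_w\le d_h$ be the distance defined by $\int w\,dl$. If $\gamma$ joins two points of $\Omega_0$ and is minimal for $d_w$ up to an error $\theta$, then

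$$\int_{\gamma\cap\{\rho\ge\theta\}}\frac w\rho\,dl\le C\ln(1/\theta).\tag{A2}$$

To prove this, let $\theta\le r<1$. The set $\{\rho\le r\}$ is a union of $n$ closed $d_h$-balls of radius $r$. By near minimality, the arc between the first and last visits to one ball has $w$-length at most $2r+\theta$. The $w$-length of $\gamma$ in $\{\rho\le r\}$ is thus at most $3nr$, and its total $w$-length is at most $C$. Each shell $\{r/2\le\rho\le r\}$ therefore contributes at most $C$ to (A2), and $O(\ln(1/\theta))$ shells suffice.

## Appendix B: Short-Time Bounds

We prove Lemma 1 on $\mathbb R^N$. The torus is treated by lifting $U$ and summing over images. Put $\beta=\frac12\sup|\nabla^2U|$, so that $V_{\rm eff}\ge-\beta$.

For (i), Eq. (3) gives

$$K_\theta(a,z)\,e^{-U(z)/2\theta}\le C\theta^{-N}e^{U(a)/2\theta}e^{-|z-a|^2/4\theta^2}.$$

Moreover $|\psi(z)-\psi(a)|\le C(|z-a|+|z-a|^2)$. Gaussian integration gives the claim.

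For (ii), take a curve from $a$ to $b$ as in Appendix A, with $h=0$ and $w=|\nabla U|$. It stays in a fixed compact set. Cut it at the sets $\{d_0(\cdot,c)\le\theta\}$, which lie within $C\sqrt\theta$ of the critical points, and replace the jumps by straight segments.

Traverse the result at speed $(|\nabla U|^2+\theta)^{1/2}$. Each segment takes time at most $C$. By (A1) and (A2), the other arcs take time at most $\int dl/|\nabla U|\le C\ln(1/\theta)$. Add straight segments of duration $\theta$ from $a'$ to $a$ and from $b$ to $b'$. We obtain a path $\gamma$ whose duration $r\le C\ln(1/\theta)$ does not depend on $a'$ or $b'$, with

$$\mathcal A:=\frac1{4\theta}\int_0^r\big(|\dot\gamma|^2+|\nabla U(\gamma)|^2\big)ds\le\frac{d_0(a,b)}{2\theta}+C(1+r).$$

In (3), make the Cameron–Martin shift $X=\gamma+\xi$ and insert the factor $\exp(-\int|\xi|^2ds/4\theta)\le1$. With this factor, the pinned Wiener measure of $\xi$ has mass $(4\pi\theta\sinh r)^{-N/2}$, by Mehler's formula. After normalization it is a centered Gaussian law. Each coordinate of $\xi_s$ has variance $2\theta\sinh s\,\sinh(r-s)/\sinh r\le\theta$.

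The terms linear in $\xi$ have mean zero. The bounds on the derivatives of $U$ give

$$\mathbb E|\nabla U(\gamma+\xi)|^2\le|\nabla U(\gamma)|^2+C\theta.$$

Jensen's inequality now yields

$$P(b',r|a')\ge(4\pi\theta\sinh r)^{-N/2}\,e^{[U(a')-U(b')]/2\theta-\mathcal A-Cr}\gtrsim e^{-V_0(a,b)/\theta}.\qquad∎$$

## Appendix C: Poincaré Inequalities

We first record a Hardy inequality. Let $0\le\chi\le1$ be Lipschitz and equal to $1$ outside a compact set. Expanding $\theta\int|\nabla f-\chi f\nabla U/2\theta|^2d\mu\ge0$ and integrating by parts gives

$$\mathcal E(f)\ge\int G_\chi f^2d\mu,\qquad G_\chi=\frac{\chi(2-\chi)}{4\theta}|\nabla U|^2-\frac12\nabla\chi\cdot\nabla U-\frac\chi2\nabla^2U.\tag{C1}$$

This holds first for smooth compactly supported $f$. It extends to the domain of $\mathcal E$ by Fatou's lemma, since $G_\chi$ is bounded below.

We now prove Lemma 2. For (i), cover $Y$ by $O(\theta^{-N})$ balls $B_z$ with $z\in Y$. On each of them, $|\nabla\bar f|^2\le C\theta^{-N}\int_{Y^+}|\nabla f|^2dz$. Since $\bar f(Y)$ is an interval, its length is at most the sum of the oscillations on these balls.

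Next let $a\in\Omega_0$, $U(a)\le\ell\le U(a)+H+1$ and $b\in Y_\ell(a)$. Part (i) and the ordinary Poincaré inequality on $B_a$ give

$$\int_{B_a}f^2dz\lesssim\bar f(b)^2+e^{\ell/\theta}\mathcal E(f).\tag{C2}$$

For (ii), take $\ell=U_h(a)+\theta$. By (5) we can choose $b$ with $U(b)\le\ell-h$. Then $\bar f(b)^2\lesssim e^{\ell/\theta}\|f\|^2/t$. Multiply (C2) by $e^{-\ell/\theta}$ and sum over $O(\theta^{-N})$ balls covering $\Omega_0$.

For (iii), take $\ell=U(a)+g$, and let $b$ be a lowest point of $Y_\ell(a)$. It is a local minimum of depth at least $g$, so $\bar f(b)=0$. Summing (C2) as before bounds the integral of $f^2d\mu$ over any fixed compact set by $\theta^{-C}e^{g/\theta}\mathcal E(f)$.

It remains to treat the exterior on $\mathbb R^N$. Choose a compact set $\Omega_1$, depending only on $U$, outside which $V_{\rm eff}\ge1$. Then (C1) with $\chi=1$ gives

$$\int_{\Omega\setminus\Omega_1}f^2d\mu\le\mathcal E(f)+\beta\int_{\Omega_1}f^2d\mu.\qquad∎$$

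## Appendix D: The Exponential Weight

We prove Lemma 3. Let $\sigma=q\delta$, with $q$ to be chosen, and use (C1) with

$$\chi=\min\{1,\ \kappa(e^{\rho/4\theta}-1)\},\qquad\kappa=(e^{\sigma/4\theta}-1)^{-1}\le2\theta^{q/4}.$$

On $\{\rho=0\}$, which contains the lakes, $G_\chi=0$ almost everywhere.

On $\{0<\rho<\sigma\}$, (A1) gives $|\nabla\chi|\le(\chi+\kappa)|\nabla U|/4\theta$, so

$$G_\chi\ge\chi\Big(\frac{|\nabla U|^2}{8\theta}-\beta\Big)-\frac{\kappa|\nabla U|^2}{8\theta}.$$

The first term is negative only where $|\nabla U|^2<8\beta\theta$. There $\rho\le8A\beta\theta$, and hence $\chi\le C\kappa$. Thus $G_\chi\ge-C\kappa/\theta$ on $\{0<\rho<\sigma\}$. This region is bounded and dry. By Lemma 2(ii), its contribution to (C1) is at least $-\theta Q(f)$, once $q$ is a large enough constant.

On $\{\rho\ge\sigma\}$ we have $G_\chi=V_{\rm eff}$ almost everywhere. Using (A1) again, we conclude that

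$$\frac1{4\theta}\int_{\{\rho\ge\sigma\}}\Big(1-\frac{4A\beta\theta}\rho\Big)|\nabla U|^2f^2d\mu\le(1+\theta)\,Q(f).\tag{D1}$$

Put $\alpha=4A\beta+2$ and $w=\varphi(\rho)|\nabla U|$, where $\varphi(r)=1-\alpha\theta/(r-\sigma)$ for $r>\sigma+\alpha\theta$ and $\varphi(r)=0$ otherwise. Since $\rho\le1$, wherever $w>0$ we have

$$\varphi(\rho)^2\le1-\frac{\alpha\theta}\rho\le(1-2\theta)\Big(1-\frac{4A\beta\theta}\rho\Big).$$

The integrand in (D1) is nonnegative for small $\theta$, so

$$\frac1{4\theta}\int w^2f^2d\mu\le(1-\theta)\,Q(f).\tag{D2}$$

Define $\psi=\frac12\min\{d_w(B_a,\cdot),D_0\}$, where $D_0$ is the $d_0$-diameter of $\Omega_0$. This function vanishes on $B_a$, is constant outside a compact set, and satisfies $|\nabla\psi|\le w/2$. By (D2),

$$Q(e^{\psi/\theta}f,e^{-\psi/\theta}f)=Q(f)-\frac1\theta\int|\nabla\psi|^2f^2d\mu\ge\theta\,Q(f),$$

which is (9).

It remains to compare $d_w$ with $d_h$. Take a curve as in Appendix A, and cut it at the sets $\{d_h(\cdot,c)\le2\sigma\}$, $c\in\mathcal C$. Each jump spans a $d_h$-distance of at most $4\sigma$. On the surviving arcs $\rho\ge2\sigma$, so $1-\varphi(\rho)\le2\alpha\theta/\rho\le\frac12$ and $|\nabla U|\le w(1+4\alpha\theta/\rho)$. By (A2),

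$$d_h\le d_w+\theta+C\theta\ln(1/\theta)+4n\sigma\le d_w+C\delta$$

on $\Omega_0\times\Omega_0$. This gives the required lower bound on $\psi$. ∎
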